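\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{Opt}}
\newcommand{\mult}{\mathrm{mult}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Stretching Insertion Tours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An insertion heuristic for the traveling salesman problem takes $n$ points in some order and adds each one to the current tour at the cheapest place.
Rosenkrantz, Stearns, and Lewis proved in 1977 that, in a metric space, the result is within a factor $O(\log n)$ of optimal for every order.
The published lower bounds date from 1994.
They are $\Omega(\log\log n/\log\log\log n)$ for a uniformly random order and $\Omega(\log n/\log\log n)$ for the worst order.
We show that random insertion has ratio $\Omega(\log n/(\log\log n)^2)$, so its worst-case ratio in metric spaces is $(\log n)^{1-o(1)}$.
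We also show that the worst order has ratio $\Omega(\log n/\log\log\log n)$, so $\log n/\log\log n$ is not the right answer in general metrics.
The main construction is a metric on the line in which a greedy permutation distributes its points among many parallel pieces of the tour and lengthens all of them at every scale.
Multiplicities then make a random order follow this permutation near almost every location.
\end{abstract}

\section{Introduction}

\emph{Insertion} is one of the oldest ways to build a traveling salesman tour.
The points are taken one at a time, and each is placed between the two consecutive points of the current tour where it adds the least length.
Only the order is left to choose.
Rosenkrantz et al.~\cite{rsl} proved that in a metric space, every order gives a tour of length at most $(\lceil\log_2 n\rceil+1)\,\opt$, where $\opt$ is the length of a shortest tour.
It is a long-standing problem to determine how much of this logarithm is necessary.
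For \emph{random insertion}, which uses a uniformly random order, the published lower bound is exponentially smaller~\cite{azar}.

In this paper, we show that almost all of the logarithm is necessary, even for a random order.
For every large $n$, we give an $n$-point metric space on which random insertion returns, with probability $1-o(1)$, a tour of length
\[
  \Omega\left(\frac{\log n}{(\log\log n)^2}\right)\opt.
\]
Thus, the worst-case ratio of random insertion is $(\log n)^{1-o(1)}$.
We also give an $n$-point metric space and an order for which the tour has length
\[
  \Omega\left(\frac{\log n}{\log\log\log n}\right)\opt.
\]
This exceeds the bound $\Omega(\log n/\log\log n)$ of Azar~\cite{azar} and Bafna et al.~\cite{bkp}.
Both results hold however ties are broken.
We do not determine either ratio up to a constant factor; gaps of $(\log\log n)^2$ and $\log\log\log n$ remain.

The approach shares its use of greedy permutations with the persistence diagram sketches of Sheehy and Sheth~\cite{ss}.
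They order the points by a greedy permutation and equip them with multiplicities.
Every prefix then represents the whole set at one scale, and the step to the next prefix only involves points that are close at that scale.
They use this structure to make a sequence of approximations cheap, and we use a similar one to make a sequence of tours expensive.

Suppose the tour passes $K$ times over one line.
We choose a metric on the line so that each time the prefix doubles in size, all $K$ passes grow by a factor $1+\Theta(1/K)$.
A shortest tour pays for this growth only a constant number of times.
So, it is acceptable to create the $K$ passes in a wasteful way, because the line eventually outgrows the waste.
For random insertion, the multiplicities control the order, and locality keeps an out-of-order point from doing damage beyond its own scale.

\section{Background}

Let $\dist$ be a metric on a finite set $P$.
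A \emph{tour} is a cyclic ordering of a subset of $P$, and its \emph{edges} are the consecutive pairs.
A tour on one point has a loop, and a tour on two points has two parallel edges.
The cost of inserting $x$ into the edge $ab$ is
\[
  \cost(x,ab) := \dist(a,x)+\dist(x,b)-\dist(a,b).
\]
A \emph{run} is an ordering of points together with the choice of a cheapest edge for each point after the first.
Costs are nonnegative, so the tour never gets shorter during a run.
By the triangle inequality, if $a$ is already on the tour, then inserting $x$ costs at most $2\dist(x,a)$.
We also use the standard fact that $\opt$ is at most twice the length of any connected graph that contains $P$.

\subsection{Greedy Permutations}

In a \emph{greedy permutation}, each point is as far as possible from the set of points that precede it~\cite{gonzalez,df}.
Its prefixes are nets at decreasing scales.
We need only the simplest example.
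Starting from the integers in an interval, take the odd multiples of $1/2$, then the odd multiples of $1/4$, and so on, in any order within each level.
After level $k$, the prefix consists of the multiples of $2^{-k}$.

\subsection{Ties and Multiplicities}

While building instances, we allow distinct points at distance zero and we break ties as we please.
The following lemma removes both liberties and introduces multiplicities.
It is proved in Appendix~\ref{sec:ties}.

\begin{lemma}\label{lem:ties}
Let $\dist$ be a pseudometric on a finite set $P$, and fix a run on points $p_1,\ldots,p_m\in P$.
Give each $p\in P$ a positive integer multiplicity $\mult(p)$.
For every $\eta>0$, one can replace each $p$ by a cluster of $\mult(p)$ points and change all distances by at most $\eta$ to get a metric space in which every run has the following properties.
\begin{enumerate}
  \item Every cluster is visited consecutively. Contracting the clusters gives a run for $\dist$, in which the points of $P$ are ordered by the first appearances of their clusters.
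  \item If that order begins with $p_1,\ldots,p_m$, then the contracted run begins with the fixed run.
\end{enumerate}
\end{lemma}

With $n$ points in total, the lengths of tours change by at most $n\eta$.
We choose $\eta$ last, so this change is negligible.

\section{Related Work}

Rosenkrantz et al.~\cite{rsl} proved the logarithmic upper bound for all orders.
They also showed that two particular orders, nearest insertion and cheapest insertion, give $2$-approximations.
For some other classical heuristics, logarithmic upper bounds are known to be tight.
These include the nearest neighbor rule~\cite{rsl} and the greedy and savings heuristics~\cite{bh}.

The closest earlier work is that of Bafna et al.~\cite{bkp} and Azar~\cite{azar}.
They construct point sets in the Euclidean plane and orders with ratio $\Omega(\log n/\log\log n)$.
Azar also proves the bound $\Omega(\log\log n/\log\log\log n)$ for random insertion in the plane.
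We know of no better published bounds for general metrics.
Our instances are not Euclidean, so they do not improve the planar results.
The combs of Section~\ref{sec:instance} adapt the rows of increasing density used in these papers and in Alon and Azar~\cite{aa}.
The device of repeating points to steer a random order should also be credited to Azar.

Random insertion goes back to Karg and Thompson~\cite{kt}.
It performs well in the experiments of Bentley~\cite{bentley}, and Bringmann et al.~\cite{bemr} show that insertion heuristics have constant expected ratio on random shortest path metrics.

The bound $2\dist(x,a)$ on the cost of an insertion relates these heuristics to the greedy algorithm for online Steiner trees, for which Imase and Waxman~\cite{iw} prove a tight logarithmic bound.
Their lower bound does not carry over directly, because a point on a shortest path between the ends of a tour edge can be inserted for free.

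Sheehy and Sheth~\cite{ss}, building on Clarkson~\cite{clarkson}, use packing to show that the steps of a weighted greedy permutation are local.
Our steps are also local, but our proofs do not depend on their theorems.
Our way of limiting a chain reaction by counting sequences with increasing arrival times is that of Nguyen and Onak~\cite{no}.

\section{From Greedy Permutations to Expensive Insertions}
\label{sec:metric}

Fix an odd integer $K\ge3$.
For $k\ge0$, let
\[
  q := 1+\frac1{8K},\qquad s_k := 2^{-k},\qquad \ell_k := Ks_k,\qquad \sigma_k := \frac{q^ks_k}{8}.
\]
A \emph{$k$-chord} is a pair of multiples of $s_k$ that differ by $\ell_k$.
The $k$-chords form $K$ interleaved paths along the line.
Because $K$ is odd, every odd multiple of $s_{k+1}$ is the midpoint of exactly one $k$-chord.
This section gives a metric in which the point prefers that chord to all the others and pays $\sigma_k$ to enter it.

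\paragraph*{A Sawtooth Metric}

Write $\{y\}$ for the fractional part of $y$.
For $y\ge0$, define
\[
  f(y) := y+\sum_{j\ge0}\sigma_j\{y/\ell_j\}
  \qquad\text{and}\qquad
  F(y) := \inf_{y'\ge y}f(y').
\]
The fractional part is subadditive, so $f$ is subadditive.
It follows that $F$ is subadditive and nondecreasing, with $F(0)=0$ and $F(y)\ge y$.
Therefore, $\dist(x,x'):=F(|x-x'|)$ is a metric on the line.

Let $g_k:=\sum_{j\ge k}\sigma_j=\sigma_k/(1-q/2)$.
Summing geometric series gives
\begin{equation}\label{eq:series}
  2\sigma_k<g_k\le3\sigma_k
  \qquad\text{and}\qquad
  1+\sum_{j<k}\sigma_j/\ell_j=q^k.
\end{equation}
The terms of $f$ with $j<k$ are linear on $[0,\ell_k]$, so
\begin{equation}\label{eq:f}
  f(y)=q^ky+\sum_{j\ge k}\sigma_j\{y/\ell_j\}\qquad\text{for }0\le y\le\ell_k.
\end{equation}
The next lemma shows that the infimum has no effect on the distances we need most.

\begin{lemma}\label{lem:envelope}
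If $y\in[0,\ell_k]$ is a multiple of $s_{k+1}$, then $F(y)=f(y)$.
\end{lemma}
\begin{proof}
Let $\delta>0$, and let $i$ be the least index for which $(y,y+\delta]$ contains a multiple of $\ell_i$.
The terms of $f$ with $j<i$ are linear on $[y,y+\delta]$, and each remaining term decreases by at most $\sigma_j$.
By~\eqref{eq:series},
\[
  f(y+\delta)-f(y)\ge q^i\delta-g_i\ge q^i(\delta-3s_i/8).
\]
If $i\ge k$, then $y$ and $\ell_i$ are both multiples of $s_i/2$, so $\delta\ge s_i/2$.
If $i<k$, then $y\le\ell_i/2$, so $\delta\ge\ell_i/2\ge s_i/2$.
In both cases, $f(y+\delta)>f(y)$.
\end{proof}

Combining the lemma with~\eqref{eq:series} and~\eqref{eq:f}, we get
\begin{equation}\label{eq:values}
  F(\ell_k)=q^k\ell_k,\qquad
  q^ks_k\le F(s_k)\le\tfrac{11}{8}q^ks_k,\qquad
  F(s_{k+1})>\sigma_k.
\end{equation}
Also, because $F$ is nondecreasing, if $x$ lies outside the interval $[a,b]$, then
\begin{equation}\label{eq:outside}
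  \cost(x,ab)\ge F(\min\{|x-a|,|x-b|\}).
\end{equation}

\paragraph*{The Cheapest Chord}

Inserting the midpoint of a chord is charged by one term of the sum defining $f$.
Inserting another interior point of the same level is charged by an entire tail of the sum.

\begin{lemma}\label{lem:chords}
Let $x$ be an odd multiple of $s_{k+1}$.
Let $ab$ be a $k$-chord, a $(k+1)$-chord, or a $0$-chord that does not have $x$ as an endpoint.
If $ab$ is the $k$-chord with midpoint $x$, then $\cost(x,ab)=\sigma_k$.
Otherwise, $\cost(x,ab)>\sigma_k$.
\end{lemma}
\begin{proof}
The points $a$, $b$, and $x$ are distinct multiples of $s_{k+1}$.
If $x$ is outside $[a,b]$, then the cost is at least $F(s_{k+1})>\sigma_k$.
So, assume $a<x<b$, and write $y=x-a=ms_{k+1}$.

Suppose $ab$ is an $i$-chord with $i\in\{k,k+1\}$.
By Lemma~\ref{lem:envelope} and~\eqref{eq:f},
\[
  \cost(x,ab)=f(y)+f(\ell_i-y)-f(\ell_i)=\sum_{j\ge i}\sigma_j\bigl(\{y/\ell_j\}+\{-y/\ell_j\}\bigr).
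\]
This is the sum of $\sigma_j$ over those $j\ge i$ for which $y/\ell_j=m2^{j-k-1}/K$ is not an integer.
If $m=K$, then $i=k$, the point $x$ is the midpoint, and only $j=k$ contributes.
Otherwise, $K$ does not divide $m$, because $0<m<2K$.
As $K$ is odd, every $j\ge i$ then contributes, and the cost is
\[
  g_i\ge g_{k+1}=g_k-\sigma_k>\sigma_k.
\]

It remains to consider a $0$-chord when $k\ge1$.
Such a chord has length $F(\ell_0)=K$.
If one of $\dist(a,x)$ and $\dist(x,b)$ is at least $K$, then the cost is at least the other one, which exceeds $\sigma_k$.
Suppose both are less than $K$.
We have $f(t)\ge qt$ for $t<K$ and $f(t)\ge K$ for $t\ge K$, so $F(t)\ge\min\{qt,K\}$ for all $t$.
Thus, the cost is at least $qK-K=\sigma_0>\sigma_k$.
\end{proof}

\section{Many Passes over One Line}
\label{sec:instance}

To use Lemma~\ref{lem:chords}, we need a tour that already passes over the line $K$ times.
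We will create $K$ edges between two hubs by walking along side paths, before any point of the line has been inserted.

\subsection{The Instance}

Choose odd integers $R\ge1$ and $D\ge3$, and let $K:=RD$.
Let $T$ be the least integer with $q^T\ge D$, so that $T=\Theta(K\log D)$.
The instance is the shortest path metric of a weighted graph with three parts.
We call the edges of this graph \emph{links} to distinguish them from the edges of a tour.

\paragraph*{The Line}
For each integer $0\le j<K$, \emph{strand} $j$ is the interval $[j,j+2K]$.
Its $k$-chords are the $2^{k+1}$ pairs $(j+i\ell_k,\,j+(i+1)\ell_k)$ that subdivide it.
The \emph{line points} of level $0$ are the integers $-K,\ldots,4K-1$.
For $0\le k<T$, the line points of level $k+1$ are the midpoints of the $k$-chords of the strands.
They are odd multiples of $s_{k+1}$, and different strands give different points because $K$ is odd.
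Within $[K,2K]$, the points of level at most $k$ are all the multiples of $s_k$, so sorting by level gives the greedy permutation described above.
Every two line points $x,x'$ are joined by a link of length $F(|x-x'|)$.

\paragraph*{The Hubs}
There are two \emph{hubs}, $u$ at position $-4K$ and $v$ at position $7K$.
Each hub is joined to each line point by a link whose length is the absolute difference of their positions.
Let $A:=11K$.
The instance contains $K$ copies of each hub, at distance zero from one another.

\paragraph*{The Combs}
There are $D$ \emph{combs}, which share only the hubs.
Each has $R$ \emph{rows}.
For $1\le i\le R$, row $i$ is a path of length $2A$ starting at $u$, divided into links of length $h_i:=A/R^{i-1}$.
Its last vertex is joined to $v$ by a link of length $A$.
For $i<R$, each vertex of row $i$ other than $u$ is joined by a \emph{rung} of length $2h_{i+1}$ to the vertex that is equally far along row $i+1$.

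\medskip

Define the \emph{height} $\tau$ of a row vertex to be its distance from $u$ along its row.
The height of a hub or a line point is its position plus $4K$.
No link is shorter than the difference of the heights of its ends.
It follows that $\dist(u,p)=\tau(p)$ for all $p$, that $\dist(u,v)=A$, and that the links in the rows and at the hubs are shortest paths.
A path that leaves the line and returns has length at least $6K>F(5K)$.
So, the distances between line points are those of Section~\ref{sec:metric}.

\begin{lemma}\label{lem:opt}
The instance has at most $K(2^{T+1}+2R^R+7)$ points, and $\opt\le160Kq^T$.
\end{lemma}
\begin{proof}
There are $2K$ copies of hubs, $5K$ points of level $0$, fewer than $K2^{T+1}$ other line points, and $K$ rows with at most $2R^{R-1}$ vertices each besides $u$.

The last row and the rungs connect a comb to $u$.
The rungs from row $i$ to row $i+1$ have total length $(2A/h_i)\cdot2h_{i+1}=4A/R$.
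So, each comb is connected at cost at most $6A=66K$.
By subadditivity and~\eqref{eq:values}, the path through the line points from left to right has length at most $5K2^TF(s_T)\le7Kq^T$.
Attaching the hubs to its ends costs at most $7K$.
As $D\le q^T$, the total is at most $80Kq^T$.
\end{proof}

\subsection{The Opening}

The first part of the run inserts everything except the line points of positive level.
We call it the \emph{opening}.
A \emph{comb edge} is a tour edge that joins consecutive vertices of a row or joins the last vertex of a row to a copy of $v$.

\begin{lemma}\label{lem:opening}
There is an opening after which the tour consists of comb edges and the $K$ paths
\[
  u,\quad j-K,\quad j,\quad j+K,\quad j+2K,\quad j+3K,\quad v\qquad(0\le j<K),
\]
where $u$ and $v$ stand for copies of the hubs.
\end{lemma}
\begin{proof}
Start with the $K$ copies of $u$, which form a tour with $K$ edges of length zero.
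Assign one of these edges to each row.
Process the combs one at a time, and process the rows of each comb in the order $1,\ldots,R$.
The first vertex of a row after $u$ goes into the assigned edge.
Each later vertex goes into the edge from its predecessor back to $u$.
After the last vertex, insert a copy of $v$ into the edge back to $u$.
This last step costs $A+A-2A=0$, and it leaves an edge from $v$ to $u$.

We must check that the row vertices go into cheapest edges.
Let $x$ be a vertex of row $i$ at height $t\ge h_i$.
Its prescribed insertion costs $h_i+t-(t-h_i)=2h_i$.
At this time, every tour edge $ab$ satisfies $\dist(a,b)=|\tau(a)-\tau(b)|$.
Let $Y$ be the set of vertices other than $u$ in rows $i,\ldots,R$ of the current comb.
If $a$ or $b$ is in $Y$, then both have height at most $t-h_i$, and so $\cost(x,ab)\ge2h_i$.

Otherwise, take a shortest walk from $a$ through $x$ to $b$, and consider the visit to $Y$ during which it passes $x$.
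If this visit begins or ends with a rung, then the walk spends length $2h_i$ without changing height.
Its length is then at least $\dist(a,b)+2h_i$.
If not, the visit begins and ends at hubs.
It has length at least $2t$ if both hubs are $u$, at least $2A$ if both are $v$, and at least $3A$ if they differ.
Replacing it by a shortest path between those hubs saves at least $\min\{2t,2A\}\ge2h_i$.
In all cases, $\cost(x,ab)\ge2h_i$.

When all rows are done, there are $K$ edges between $u$ and $v$.
Because $F(K)=K$, each path in the statement has length $A$.
So, its five line points can be inserted from left to right into one of these edges, each at cost zero.
\end{proof}

\subsection{Refining the Strands}

A \emph{line edge} is a tour edge that joins a line point to another line point or to a copy of a hub.
Its \emph{span} is the closed interval between the positions of its ends.
The next lemma does not depend on the order of the remaining points.

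\begin{lemma}\label{lem:span}
In any run that begins with the opening, every later point is inserted into a line edge.
If a line point $x$ lies outside the span of a line edge $e$ by $y>0$, then $\cost(x,e)\ge F(y)$.
\end{lemma}
\begin{proof}
Every later point $x$ is within $F(1)$ of a point of level $0$, so its insertion costs at most $2F(1)<3$.
Let $ab$ be a comb edge, and take a shortest walk from $a$ through $x$ to $b$.
If it enters and leaves the line at the same hub, then skipping this visit saves at least $6K$.
Otherwise, after possibly exchanging $a$ and $b$, its length is at least $\dist(a,u)+A+\dist(v,b)$.
This is at least $2A$, because either $\dist(v,b)\ge A$, or $b$ is a copy of $v$ and $\dist(a,u)=2A$.
As $\dist(a,b)\le A$, we have $\cost(x,ab)\ge6K$ in both cases.
So, comb edges are never chosen, and by induction all other edges are line edges.

For an edge between line points, the second claim is~\eqref{eq:outside}.
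For an edge at a hub, the cost is exactly $y+F(y)$.
\end{proof}

\begin{lemma}\label{lem:ideal}
Suppose the opening is followed by the points of levels $1,\ldots,k$, one level after another and in any order within each level.
Then the tour is that of Lemma~\ref{lem:opening} with the $0$-chords of each strand replaced by its $k$-chords.
\end{lemma}
\begin{proof}
Assume the statement for $k$.
We show that each point $x$ of level $k+1$, in turn, enters the $k$-chord with midpoint $x$.
If this has happened for the earlier points of the level, then that chord is still present.
Every other edge between line points is a $k$-chord, a $(k+1)$-chord, or a $0$-chord, so it is strictly more expensive by Lemma~\ref{lem:chords}.
The edges at the hubs have spans in $(-\infty,-1]$ or $[3K,\infty)$, whereas $0<x<3K-1$.
By Lemma~\ref{lem:span}, they cost at least $F(1)>\sigma_k$, and comb edges are not chosen.
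\end{proof}

It remains to balance the two sources of points.
The combs need $2^{O(R\log R)}$ points, and the line needs $2^{O(K\log D)}$ points to outgrow them.

\begin{theorem}\label{thm:worst}
For every sufficiently large $n$, there is an $n$-point metric space and an order of its points for which every run produces a tour of length $\Omega(\log n/\log\log\log n)\cdot\opt$.
\end{theorem}
\begin{proof}
Follow the opening with levels $1,\ldots,T$.
By Lemma~\ref{lem:ideal}, the final tour contains $K2^{T+1}$ chords of length $q^T\ell_T$, for a total of $2K^2q^T$.
By Lemma~\ref{lem:opt}, the ratio is at least $K/80$.

Given a large odd $R$, let $D\ge3$ be the least odd integer with $D\ln D\ge\ln R$.
Then
\[
  K=RD=\Theta\left(\frac{R\log R}{\log\log R}\right)
  \qquad\text{and}\qquad
  T=\Theta(RD\log D)=\Theta(R\log R).
\]
So, the instance has at most $2^{cR\log R}$ points for an absolute constant $c$.
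Choose the largest odd $R$ for which this is at most $n$.
Then $R\log R=\Theta(\log n)$ and $\log\log R=\Theta(\log\log\log n)$, which gives $K=\Theta(\log n/\log\log\log n)$.
Finally, apply Lemma~\ref{lem:ties} to the whole run, giving the first point whatever multiplicity brings the total to $n$.
\end{proof}

\section{Reweighting for a Random Order}
\label{sec:random}

We now use the same instance with $R=1$ and $D=K$, where $K$ is large.
Then $T=\Theta(K\log K)$, and the opening has $9K$ points.
We call the points of the instance \emph{sites}, and we say that all sites of the opening have level $0$.

Multiplicities that decrease quickly with the level make a random order resemble the greedy permutation.
There are more than $2^T$ sites, so we cannot afford ratios large enough to put all of them in order.
Instead, we use a ratio that is polynomial in $K$.
Many sites will arrive at the wrong time, but a typical location will not be affected by any of them.

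\paragraph*{The Multiplicities}

Let $w:=K^{16}$.
A site of level $k\ge1$ has multiplicity $w^{T-k}$.
The $i$th site of the opening has multiplicity $w^{T+9K-i}$.
Apply Lemma~\ref{lem:ties} with these multiplicities and with the opening as the fixed run.
The resulting metric space has $2^{O(K\log^2K)}$ points.

To generate a uniformly random order, give each point an independent exponential time of rate $1$ and sort by time.
A site \emph{arrives} when the first point of its cluster does.
The arrival times are independent, and the time of site $p$ is exponential with rate $\mult(p)$.
By Lemma~\ref{lem:ties}, it suffices to study runs on the sites in order of arrival, using the unperturbed distances.
The deadline for level $k$ is
\[
  t_k:=w^{k-T+1/2}.
\]

\paragraph*{Good Locations}

In the rest of this section, distances along the line are absolute differences of positions unless they are written with $F$.
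Let $r_k:=K^2\ell_k$, and let $k_0$ be the least integer with $r_{k_0}\le1$.
Then $2^{k_0}<2K^3$ and $2\le k_0<T$.
Fix a real number $z\in[K,2K-1]$.
For $k>k_0$, the \emph{zone} $Z_k$ is the closed interval of radius $r_k$ around $z$.
For $k\le k_0$, the zone $Z_k$ is the entire instance.
We say that $z$ is \emph{good} if the following conditions hold.
\begin{enumerate}
  \item[(a)] The sites of the opening arrive in their prescribed order.
  \item[(b)] For $0\le k\le T$, a site in $Z_k$ has arrived by time $t_k$ if and only if its level is at most $k$.
  \item[(c)] For $k_0\le k<T$, there are no sites $x_1,\ldots,x_{100K}$ of level $k+1$, arriving in this order, such that the numbers $r_{k+1},|x_1-z|,\ldots,|x_{100K}-z|$ strictly decrease in steps of at most $6\ell_k$.
\end{enumerate}

\begin{lemma}\label{lem:probability}
Each fixed $z$ is good with probability $1-O(1/K)$.
\end{lemma}
\begin{proof}
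Two consecutive sites of the opening arrive in the wrong order with probability less than $1/w$.
So, (a) fails with probability at most $9K/w$.

For every $i\ge0$, the zone $Z_k$ contains at most $K^52^i$ sites of level at most $k+i$.
Indeed, there are at most $9K+K2^{k_0+i+1}$ such sites if $k\le k_0$, and at most $2r_k/s_{k+i}+1=2K^32^i+1$ otherwise.
A site of level at most $k$ arrives after $t_k$ with probability at most $e^{-\sqrt w}$.
For $i\ge1$, a site of level $k+i$ arrives by $t_k$ with probability at most $w^{1/2-i}$.
Therefore, (b) fails with probability at most
\[
  (T+1)K^5\Bigl(e^{-\sqrt w}+\sum_{i\ge1}2^iw^{1/2-i}\Bigr)=O(T/K^3).
\]

The sites of level $k+1$ are at least $s_k$ apart.
So, in a sequence as in (c), each site can be chosen in at most $2(6K+1)\le14K$ ways given its predecessors.
The arrival times of these sites are independent and identically distributed.
With $m=100K$, condition (c) therefore fails with probability at most
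\[
  T\,\frac{(14K)^m}{m!}\le T\left(\frac{14e}{100}\right)^m\le T2^{-100K}.\qedhere
\]
\end{proof}

\paragraph*{Containing the Errors}

A site that enters the wrong edge can displace the midpoint of that edge, which can then displace another site, and so on.
The next lemma shows that near a good location, such errors advance more slowly than the zones shrink.
We say that an edge \emph{meets} an interval if its span does.

\begin{lemma}\label{lem:local}
Let $z$ be good, and let $k_0\le k\le T$.
At time $t_k$, the line edges that meet $Z_{k+1}$ are exactly the $k$-chords of the strands that meet $Z_{k+1}$.
\end{lemma}
\begin{proof}
By (a) and (b), the run up to time $t_{k_0}$ is as in Lemma~\ref{lem:ideal}.
The zone $Z_{k_0+1}$ lies in $(K-1,2K)$, so it meets no line edges other than the chords of the strands.
This proves the case $k=k_0$.

Assume the statement for some $k<T$, and consider the arrivals during $(t_k,t_{k+1}]$.
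Write $\ell=\ell_k$ and $r=r_{k+1}=K^2\ell/2$.

First, we locate the edge chosen by an arriving site $x$.
Let $j$ be the largest index in $[k_0,k]$ with $x\in Z_j$.
By (b), the level of $x$ exceeds $j$, so $x$ lies inside a $j$-chord of its strand.
At least one end of this chord is in $Z_j$, and that end has already arrived.
So, inserting $x$ costs at most
\[
  2F(\ell_j)=2q^j\ell_j<4q^{j-2}\ell_j=F(4\ell_j).
\]
By Lemma~\ref{lem:span}, the span of the chosen edge comes within $4\ell_j$ of $x$.
If $j<k$, then $|x-z|>r_{j+1}$, and hence $|x-z|-4\ell_j>(K^2/2-4)\ell_j\ge r-4\ell$.
Thus, whether or not $j<k$, the span contains a position on the same side of $z$ as $x$ whose distance from $z$ is at least
\begin{equation}\label{eq:reach}
  \min\{|x-z|,\,r\}-4\ell,
\end{equation}
provided this number is positive.

Call an insertion \emph{regular} if it puts a site of level $k+1$ into the $k$-chord of which it is the midpoint, and \emph{irregular} otherwise.
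At any moment, let $\rho$ be the minimum of $r$ and the distances from $z$ to the sites inserted irregularly since time $t_k$.
Let $I$ be the open interval of radius $\rho-5\ell$ around $z$, which is empty if $\rho\le5\ell$.
We claim that no edge meeting $I$ has been removed or created by an irregular insertion since time $t_k$.
As $I\subseteq Z_{k+1}$, the claim implies that every current edge meeting $I$ is a $k$-chord or a $(k+1)$-chord of a strand.

The interval $I$ only shrinks, so it suffices to check the claim after each irregular insertion.
Suppose $x$ is inserted irregularly into $e$, and update $\rho$ and $I$.
We may assume that $I$ is nonempty.
By~\eqref{eq:reach}, the span of $e$ reaches distance at least $\rho-4\ell$ from $z$ on the side of $x$.
If $e$ met $I$, its span would therefore be longer than $\ell$, contrary to the claim before this insertion.
So, $e$ lies outside $I$, on the same side as $x$.
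The site $x$ is also outside $I$, and thus neither new edge meets $I$.
This proves the claim.

Next, suppose a site $x$ arrives with $|x-z|<\rho-6\ell$.
By (b), it has level $k+1$.
The $k$-chord with midpoint $x$ was present at time $t_k$, and by the claim it is still present.
Every other edge meeting $I$ is more expensive by Lemma~\ref{lem:chords}.
Every line edge that does not meet $I$ costs at least $F(\ell)>\sigma_k$ by Lemma~\ref{lem:span}.
So, the insertion of $x$ is regular.

It follows that $\rho$ decreases by at most $6\ell$ at a time.
Each decrease is caused by a site in $Z_{k+1}$, which has level $k+1$ by (b).
By (c), there are fewer than $100K$ decreases.
For large $K$, we therefore always have
\[
  \rho-6\ell\ge r-600K\ell>r/2+\ell=r_{k+2}+\ell.
\]
Hence $Z_{k+2}\subseteq I$.
Moreover, the midpoint of every $k$-chord of a strand that meets $Z_{k+2}$ lies in $Z_{k+1}$, arrives by time $t_{k+1}$, and is inserted regularly.
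Together with the claim, this proves the statement for $k+1$.
\end{proof}

\begin{theorem}\label{thm:random}
For every sufficiently large $n$, there is an $n$-point metric space on which, with probability $1-o(1)$, random insertion produces a tour of length $\Omega(\log n/(\log\log n)^2)\cdot\opt$.
\end{theorem}
\begin{proof}
Consider the $T$-chords of the strands whose midpoints lie in $[K,2K-1]$.
Each strand has at least $(K-1)/\ell_T-1\ge2^{T-1}$ of them.
By Lemma~\ref{lem:local}, such a chord is in the tour at time $t_T$ whenever its midpoint is good.
By Lemma~\ref{lem:probability} and Markov's inequality, at least half of the midpoints are good with probability $1-O(1/K)$.
In that case, the tour at time $t_T$ has length at least
\[
  K2^{T-2}\cdot q^T\ell_T=K^2q^T/4.
\]
Later insertions do not shorten it, so Lemma~\ref{lem:opt} gives a ratio of $\Omega(K)$.

The space has at most $2^{cK\log^2K}$ points for an absolute constant $c$.
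Choose the largest odd $K$ for which this is at most $n$, so that $K=\Theta(\log n/(\log\log n)^2)$.
To get exactly $n$ points, increase the multiplicity of the first site of the opening.
This preserves every estimate in Lemma~\ref{lem:probability}.
\end{proof}

\section{Conclusions and Future Work}

We have shown that the logarithmic guarantee for insertion heuristics is nearly the best possible in general metrics.
Choosing the order at random saves at most a factor $O((\log\log n)^2)$ in the worst case, and some orders come within a factor $O(\log\log\log n)$ of the guarantee.

It remains to decide whether some order has ratio $\Omega(\log n)$.
In our construction, the only loss is the factor $\log D$ in the number of levels that the line needs to outgrow the combs.
Creating $K$ edges between the hubs with $2^{O(K)}$ side points that can be connected at cost $O(A)$ would remove this loss, if those points did not interfere with the line.
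For random insertion, there is a second loss of $\log K$ from the ratio between consecutive multiplicities.
We do not know whether either loss is necessary.

\appendix
\section{Tie Analysis}
\label{sec:ties}

Here we prove Lemma~\ref{lem:ties}.
We first perturb the distances on $P$ and then introduce the clusters.

Extend the numbering $p_1,\ldots,p_m$ to all $N$ points of $P$.
For $i<j$, let $\chi_{ij}=1$ if $j\le m$ and $p_i$ is an end of the edge that receives $p_j$ in the fixed run, and let $\chi_{ij}=0$ otherwise.
Define
\[
  \dist'(p_i,p_j):=\dist(p_i,p_j)+\eta-\beta j\chi_{ij},
\]
where $\beta>0$ is so small that $3\beta N$ is less than $\eta$ and less than every positive difference between two insertion costs for $\dist$.
Then $\dist'$ is a metric in which all triangle inequalities among distinct points are strict.

For an edge with distinct ends, the cost of an insertion changes by an amount in $[\eta-2\beta N,\,\eta+\beta N]$.
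So, an edge that is cheapest for $\dist'$ is also cheapest for $\dist$.
Now consider the insertion of $p_j$ in the fixed run.
The cost of the prescribed edge changes by at most
\[
  \eta-2\beta j+\beta(j-1)=\eta-\beta(j+1).
\]
Any edge with a different pair of ends shares at most one end with the prescribed edge, so its cost changes by at least $\eta-\beta j$.
Thus, the prescribed edge is the unique cheapest edge for $\dist'$.
The only exception is the choice between the two edges of a two-point tour, and both choices give the same tour.

Let $\mu>0$ be a lower bound on all distances and all insertion costs for $\dist'$ among distinct points.
Choose $0<\gamma<\min\{\mu,\eta\}$.
Put the points of each cluster at distance $\gamma$ from one another, and use $\dist'$ between clusters.
This is a metric.
While the tour visits only one cluster, all choices give the same contracted tour, so assume it visits at least two.

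Suppose the cluster of a new point is already on the tour.
An edge with an end in that cluster costs $\gamma$, and every other edge costs at least $\min\{\mu,2\mu-\gamma\}>\gamma$.
So, the point is inserted next to its own cluster, and the contracted tour does not change.

Suppose instead that $x$ is the first point of its cluster.
An edge inside the cluster of $a$ costs $2\dist'(x,a)-\gamma$.
An edge from that cluster to the cluster of $b$ costs
\[
  \dist'(x,a)+\dist'(x,b)-\dist'(a,b)\le2\dist'(x,a)-\mu,
\]
which is less.
So, $x$ enters an edge between clusters, and this edge is a cheapest edge of the contracted tour for $\dist'$.
Both parts of the lemma follow by induction on the insertions.

\end{document}
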